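# The first decision is the hardest: a dichotomy for online correlation clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

Online correlation clustering has competitive ratio Θ(n) in general. Davies, Moseley and Newman asked whether structure in the input can overcome this barrier, and showed that metric weights do. We determine exactly which structure does.

For every class of weighted instances closed under deleting vertices, we find the optimal competitive ratio up to an absolute constant factor. It is the ratio forced by the algorithm's first decision: whether to put the first two vertices together. It follows that on n-vertex instances the ratio of every such class is either O(1) or Θ(n), and that randomization gains at most a constant factor.

We obtain explicit tight bounds for all hereditary classes of unweighted graphs, for all hereditary classes closed under duplicating vertices, and for relaxed triangle inequalities. For metric weights we reduce the known ratio of 108048 to 10 deterministically and 5 with randomization, and prove a lower bound of 1+2/√3 > 2.15.

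## 1. Introduction

An *instance* I is a finite vertex set with a weight d(u,v) ∈ [0,1] on every pair. In a clustering, the pair uv costs d(u,v) if u and v are together, and 1−d(u,v) if they are apart. The minimum total cost is OPT(I). Weights in {0,1} give the unweighted problem of Bansal, Blum and Chawla [BBC], whose input is the graph formed by the pairs of weight 0.

We use the online model of [DMN]. Vertices arrive in adversarial order and reveal their weights to earlier vertices. Each must irrevocably join an existing cluster or open a new one. An algorithm is *c-competitive* on a class 𝓕 if its expected cost is at most c·OPT(I) for every I ∈ 𝓕 and every fixed arrival order. Write DET(𝓕) and RAND(𝓕) for the optimal deterministic and randomized ratios.

### Previous results

Mathieu, Sankur and Schudy [MSS] proved an Ω(n) lower bound on unweighted instances, even for randomized algorithms that may merge clusters. They matched it with a greedy merging algorithm.

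Constant ratios are known in relaxed models: with random arrival order [ACN], with an advance sample [L+, DMN2], or with O(log n) reassignments per vertex [CLMP, A+].

For the unrelaxed model, Davies, Moseley and Newman [DMN] proposed restricting the input instead. They gave a deterministic 108048-competitive algorithm when d satisfies the triangle inequality. They asked for a small constant and for a lower bound. To my knowledge, neither an improvement nor a general criterion for tractability was known.

### New results

A class is *hereditary* if it is closed under renaming and deleting vertices. Any condition imposed on all pairs, on all triples, or on all subsets defines such a class. We always assume that the class contains a two-vertex instance.

Suppose the first two vertices are at weight t. The algorithm must join them or separate them. Define the *prices* of these decisions by

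$$
\mathrm{join}(t)=\sup\frac{\mathrm{OPT}(I\mid u,v\text{ together})}{\mathrm{OPT}(I)},\qquad
\mathrm{sep}(t)=\sup\frac{\mathrm{OPT}(I\mid u,v\text{ apart})}{\mathrm{OPT}(I)}.
$$

The suprema range over I ∈ 𝓕 and pairs with d(u,v)=t. Each numerator is an offline optimum subject to one constraint. We set 0/0=1 and a/0=∞ for a>0. Let

$$
\rho(\mathcal F)=\sup_t\ \min\{\mathrm{join}(t),\mathrm{sep}(t)\},
$$

where t ranges over the weights occurring in 𝓕.

Thus ρ is the best deterministic ratio for an algorithm that is shown the *entire future* after its first decision. Our main theorem says that this foresight is worth only a constant factor.

**Theorem 1 (characterization).** For every hereditary class 𝓕,

$$
\tfrac12\rho(\mathcal F)\le \mathrm{RAND}(\mathcal F)\le \mathrm{DET}(\mathcal F)\le 3335\,\rho(\mathcal F).
$$

One algorithm gives the upper bound for all classes. It needs to know only which decision is cheaper for each weight, and given this it runs in polynomial time.

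Let 𝓕ₙ consist of the members of 𝓕 with at most n vertices.

**Theorem 2 (dichotomy).** For every hereditary class 𝓕 and every n ≥ 2, both DET(𝓕ₙ) and RAND(𝓕ₙ) are Θ(min{ρ(𝓕), n}), with absolute constants. In particular, the optimal ratio is either O(1) or Θ(n).

So no hereditary restriction leads to a ratio such as log n or √n. The parameter ρ is also easy to estimate.

**Theorem 3 (explicit classes).**

(a) Let 𝓕 be a hereditary class of unweighted graphs. Let κ be the supremum of the k ≥ 3 for which 𝓕 contains a k-clique with a pendant vertex or a k-clique minus an edge. Put κ=2 if there is no such k. Then κ−2 ≤ ρ ≤ 2κ+1.

(b) For a hereditary class 𝓕, define

$$
\alpha(t)=\min\{t,\ \inf(a+b)\},\qquad \beta(t)=\min\{1-t,\ \inf(1-|a-b|)\},
$$

where the infima range over three-vertex members with weights t, a, b. Put δ = inf_t max{α(t), β(t)}. Then ρ ≤ 1/δ. If 𝓕 is closed under duplicating a vertex, with weight 0 between the copies, then also ρ ≥ 1/δ−1.

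(c) For τ ≥ 1, the class defined by d(u,v) ≤ τ(d(u,w)+d(w,v)) has τ²−1 ≤ ρ ≤ τ²+τ.

(d) For 0<ε≤1/2, the class with all weights in [ε,1−ε] has ρ=Θ(1/√ε).

For example, suppose the similarities 1−d(u,v) are inner products of unit vectors, as with Gaussian kernels and nonnegative cosine similarities. Then d is half a squared Euclidean distance. Part (c) applies with τ=2 and gives a constant competitive ratio in every dimension.

Finally, we answer both questions of [DMN] about metrics.

**Theorem 4 (metric weights).** On metric instances there is a deterministic 10-competitive algorithm and a randomized 5-competitive algorithm, each using O(n) operations per arrival. No randomized algorithm has ratio below 1+2/√3.

### Ideas and credit

For Theorem 1, form a graph G by making the cheaper decision on every pair. These decisions may be inconsistent. Applying heredity to *random subinstances*, we show that each optimal cluster is nevertheless close to an isolated clique of G. We then give an online algorithm that approximately recovers all nearly isolated cliques of an arbitrary graph at once.

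Attacking the first decision is the lower-bound idea of [MSS]. Comparing neighborhoods is a familiar tool in correlation clustering [BBC, C+, CLMP]. The metric algorithms use cancellation in the spirit of Boyer–Moore majority voting [BM], randomly shifted layers as in [KPR], and the idea from [DMN] of permanently closing clusters.

## 2. Prices and safe rules

**The lower bound in Theorem 1.** Fix t. On two initial vertices at weight t, the algorithm makes one of the two decisions with probability at least 1/2. Complete the input to an instance that approaches the price of that decision. The expected cost is at least half the constrained optimum. Hence RAND ≥ ρ/2. ∎

A *rule* assigns "join" or "separate" to every weight. It is *r-safe* for 𝓕 if each assigned decision has price at most r. If ρ is finite, a ρ-safe rule exists. The *majority rule* joins exactly when t ≤ 1/2.

The following inequality is how we use prices.

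**Lemma 5.** Suppose a decision on the weight d(u,v) has price at most r in 𝓕, and a clustering P makes the opposite decision on uv. Let K be the cluster of u, and let R ⊆ K∖{u,v}. If the subinstance on R∪{u,v} belongs to 𝓕, then

$$
1+|R|\le (r+1)\,\mathrm{cost}\big(P|_{R\cup\{u,v\}}\big).
$$

*Proof.* Let P₀ be the restriction of P. Some clustering P₁ of the subinstance makes the given decision and costs at most r·cost(P₀).

The two clusterings disagree on uv. For each w ∈ R they also disagree on uw or vw. Indeed, if P₁ keeps w with u, then each clustering treats vw as it treats vu. On any pair where two clusterings disagree, their costs sum to 1. So 1+|R| ≤ cost(P₀)+cost(P₁). ∎

## 3. Recovering nearly isolated cliques online

The algorithm takes a rule as its parameter. It builds a graph G and a second graph whose edges we call *links*. Write N[y] for the closed neighborhood of y in G among the vertices that have arrived so far.

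**Algorithm.** When v arrives:

1. Add to G each edge uv on which the rule says "join".
2. Say that an earlier vertex u *resembles* v if |N[u]∩N[v]| > |N[u]△N[v]|. If at most 2|N[v]| earlier vertices resemble v, link v to all of them. Otherwise link it to none. Links are never revised.
3. Call a cluster *eligible* if v is linked to at least two thirds of its members. Put v in a largest eligible cluster. If there is none, open a new cluster.

In this section G and the arrival order are arbitrary. We first analyze step 3.

**Lemma 6.** Let Q be a clique in the link graph. Let X be disjoint from Q and contain every vertex outside Q that is linked to a vertex of Q. Then some set C, either an output cluster or empty, satisfies

$$
|(Q\cup X)\setminus C|\le 6|X|,\qquad |C\setminus Q|\le 2|X|.
$$

*Proof.* Let Z be the set of vertices outside Q∪X. For a cluster at a given time, let q, x, z count its members in Q, X, Z. Let ξ be its final number of members in X.

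We claim that min{q,z} ≤ x always holds. It holds for a new cluster. There are no links between Q and Z, so a Q-vertex can join only if 2z ≤ q+x. Together with min{q,z} ≤ x, this gives z ≤ x. Symmetrically, a Z-vertex can join only if q ≤ x. An X-vertex only increases x. This proves the claim, and also shows:

$$
\text{a Q-vertex joins only if } z\le x,\qquad \text{a Z-vertex joins only if } q\le x. \tag{1}
$$

Call a cluster *ripe* once q ≥ max{4ξ,1}. A ripe cluster has q>x. Therefore it has z ≤ x and never receives another Z-vertex. It also has q ≥ 2(x+z), so it is eligible for every arriving Q-vertex.

Let Φ be the total size of the ripe clusters minus the size of the largest one, with Φ=0 if there are none. A Q-vertex that joins an already ripe cluster joins a largest ripe cluster, so it leaves Φ unchanged. Thus Φ can grow in only two ways.

- An X-vertex joins a ripe cluster. This adds at most 1.
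- A cluster ripens while another is already ripe. The arriving Q-vertex had an eligible cluster, so it did not open a new one. This forces ξ ≥ 1: otherwise the cluster had q=x=0 before the arrival, and would be empty by (1). The newly ripe cluster has size 4ξ+x+z ≤ 5ξ+x, and Φ grows by at most this amount.

After ripening, a cluster receives ξ−x further X-vertices. So each ripe cluster contributes at most 6ξ to Φ in total. A cluster that never ripens has q ≤ 4ξ, and so contains at most 5ξ vertices of Q∪X.

Let C be the largest ripe cluster at the end, or ∅ if there is none. The values ξ sum to |X|, which gives the first bound. For the second, |C∖Q| = x+z ≤ 2|X|. ∎

For a vertex set K, a *defect* is a non-edge of G inside K, or an edge of G with exactly one end in K. For real D ≥ 0, call K **D-isolated** if there is a vertex set B with |B| ≤ 2D such that, after deleting B, each vertex lies in at most D defects.

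**Lemma 7.** If K is D-isolated, then some set C_K, either an output cluster or empty, satisfies |K∖C_K| ≤ 48D and |C_K∖K| ≤ 16D.

*Proof.* Let X consist of B and the first ⌊6D⌋ vertices of K∖B to arrive (all of them, if there are fewer). Put Q=K∖X. Then |X| ≤ 8D, so it suffices to verify the hypotheses of Lemma 6.

Consider any time at which some vertex of Q has arrived. Let A be the part of K∖B that has arrived, and let m=|A|. Then m>6D. We have two facts:

- for y ∈ A, the set N[y]∖B differs from A in at most D vertices;
- for y′ ∉ K∪B, the set N[y′] contains at most D vertices of A.

For two vertices of A, the neighborhoods therefore intersect in at least m−2D>4D vertices. Their symmetric difference has size at most 2D+|B| ≤ 4D. So the two vertices resemble each other.

For y ∈ A and y′ ∉ K∪B, the intersection has size at most |B|+D+D ≤ 4D. The symmetric difference has size at least m−2D>4D. So these vertices do not resemble each other. Consequently every link leaving Q ends in X.

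When v ∈ Q arrives, all vertices resembling it lie in A∪B. Their number is at most m+2D ≤ 2(m−D) ≤ 2|N[v]|. So v is linked to all of them, and Q is a clique of links. ∎

**Proposition 8.** Let P be a clustering in which each cluster K is D_K-isolated. Let b be the number of edges of G between different clusters of P. Then the output disagrees with P on at most

$$
208\sum_{K\in P}|K|D_K+3b
$$

pairs.

*Proof.* The number of pairs inside K that the output separates is at most |K|·|K∖C_K| ≤ 48|K|D_K.

Now consider pairs that P separates and the output joins. Charge each to its later vertex v, and let K be the cluster of v in P.

If v ∈ C_K, it receives at most |C_K∖K| ≤ 16D_K charges. Such vertices of K receive at most 16|K|D_K in total.

If v ∉ C_K, use the cap in step 2. On arrival v had at most 2|N[v]| links, so the cluster it entered had at most 3|N[v]| earlier members. Also |N[v]| ≤ |K|+b_v, where b_v counts edges of G from v to earlier vertices outside K. There are at most 48D_K such vertices in K, so they receive at most 144|K|D_K+3∑_{v∈K}b_v charges.

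Finally, ∑_v b_v=b and 48+16+144=208. ∎

## 4. Safe rules make optimal clusters nearly isolated

Fix a hereditary class 𝓕, an r-safe rule, an instance I ∈ 𝓕 and an optimal clustering P. Put λ=r+1, and let c(uv) be the cost of the pair uv in P. Let G be the graph given by the rule.

A defect of a cluster of P is a pair on which P and the rule disagree. Lemma 5 with R=∅ gives

$$
c(uv)\ge 1/\lambda\quad\text{for every defect }uv. \tag{2}
$$

This bound alone is too weak for Theorem 1. We strengthen it by sampling R at a suitable rate.

**Lemma 9.** Let K be a cluster of P of size k. Let E be the total cost in P of the pairs with at least one end in K. Then K is D-isolated for D=4λE/k.

*Proof.* We may assume that K has a defect uv, with u ∈ K. Lemma 5 with R=K∖{u,v} gives λE ≥ max{1,k−1} ≥ k/2. Hence D ≥ 2.

For each vertex y, let a(y) be the total cost of the pairs that contain y and meet K. Then ∑_y a(y)=2E. Define

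$$
B=\{y: a(y)>k/(4\lambda)\}.
$$

Then |B| ≤ 8λE/k=2D.

Take any defect uv with u ∈ K and u,v ∉ B. Put each vertex of K∖{u,v} into R independently with probability p=1/D ≤ 1/2. The expectation of 1+|R| is at least 1+p(k−2) ≥ pk. By heredity, Lemma 5 applies to every outcome. Taking expectations,

$$
pk\le\lambda\big(c(uv)+p\,a(u)+p\,a(v)+p^2E\big)
\le \lambda c(uv)+\frac{pk}{2}+\frac{pk}{4}.
$$

Thus c(uv) ≥ k/(4λD). A vertex y ∉ B has a(y) ≤ k/(4λ), so it lies in at most D such defects. ∎

**The upper bound in Theorem 1.** Assume ρ is finite, and run the algorithm with an r-safe rule, where r=ρ ≥ 1. Each pair meets at most two clusters of P, so Lemma 9 gives ∑|K|D_K ≤ 8λ·OPT. By (2), b ≤ λ·OPT.

By Proposition 8, the output disagrees with P on at most 1667λ·OPT pairs. Each adds at most 1 to the cost. The cost is therefore at most

$$
(1+1667(r+1))\,\mathrm{OPT}\le 3335\,r\,\mathrm{OPT}.\qquad∎
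$$

## 5. The dichotomy

We use a simple way to reverse a clustering's decision on uv. *Moving v* means making v a singleton if it is with u, and putting it in u's cluster otherwise. This changes only pairs containing v. It changes at most 2k pairs, where k is the size of the larger of the clusters of u and v.

The class 𝓕ₙ is hereditary, so Theorem 2 follows from Theorem 1 and the next lemma.

**Lemma 10.** min{ρ(𝓕)/17, n/4} ≤ ρ(𝓕ₙ) ≤ min{ρ(𝓕), 2n}.

*Proof.* Clearly ρ(𝓕ₙ) ≤ ρ(𝓕). If an optimal clustering disagrees with the majority rule on uv, then OPT ≥ 1/2, and moving v adds at most n−1. So the majority rule is 2n-safe for 𝓕ₙ.

For the lower bound, let r=ρ(𝓕ₙ) and λ=r+1 ≥ 2. If n<2λ, then n<4r and we are done. Suppose n ≥ 2λ. We show that an r-safe rule for 𝓕ₙ is 17r-safe for all of 𝓕.

Let P be optimal for some I ∈ 𝓕, and suppose it disagrees with the rule on uv. Name the vertices so that u's cluster K is at least as large as v's. Put k=|K| and W=K∖{u,v}.

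If |W| ≤ n−2, apply Lemma 5 in 𝓕ₙ with R=W. This gives k/2 ≤ λ·OPT.

Otherwise, let R be a uniformly random (n−2)-subset of W. Each pair other than uv lies in R∪{u,v} with probability at most (n−2)/|W|. Lemma 5 gives

$$
n-1\le\lambda\Big(1+\frac{n-2}{|W|}\,\mathrm{OPT}\Big).
$$

Since n−1−λ ≥ (n−2)/2>0, we get |W| ≤ 2λ·OPT. Also k ≤ |W|+2 ≤ 2|W|.

In both cases k ≤ 4λ·OPT. Moving v gives a clustering that follows the rule on uv and costs at most (1+8λ)OPT ≤ 17r·OPT. ∎

Neither side of the dichotomy requires knowing n. Use a ρ-safe rule if ρ is finite, and the majority rule otherwise.

## 6. Proof of Theorem 3

**(a)** A two-vertex unweighted instance has optimum 0. Hence sep(0)=∞ and join(1)=∞ whenever those weights occur.

For a k-clique with a pendant edge uv, let P consist of the clique and the pendant vertex. Its cost is 1, so Lemma 5 gives join(0) ≥ k−1. For a k-clique missing the edge uv, let P be a single cluster. Lemma 5 gives sep(1) ≥ k−2. Thus ρ ≥ κ−2.

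Conversely, suppose an optimal clustering pays for the pair uv, so that OPT ≥ 1. Let K ∋ u be the larger of the clusters of u and v, and let k=|K|. For every other paid pair inside K∪{v}, delete an endpoint different from u and v. What remains is a j-clique with a pendant vertex, or a j-clique minus an edge, with j ≥ k−OPT+1. Therefore k ≤ κ+OPT−1 ≤ κ·OPT. Moving v shows that the majority rule is (2κ+1)-safe.

**(b)** Let d(u,v)=t. Reverse an optimal clustering's decision on uv by moving u or moving v, each with probability 1/2. Apart from uv, the affected pairs are uw and vw for w in the cluster of u or of v. For each such w, these two pairs have expected total cost exactly 1 afterwards. The pair uv costs at most 1.

If u and v were together, each of these terms previously cost at least α(t). If they were apart, each cost at least β(t). Since α,β ≤ 1,

$$
\mathrm{sep}(t)\le 1/\alpha(t),\qquad \mathrm{join}(t)\le 1/\beta(t).
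$$

So ρ ≤ 1/δ.

Now assume closure under duplication. Take a triangle with d(u,v)=t, d(u,w)=a and d(v,w)=b, where a ≤ b. Replace w by N copies, and apply Lemma 5 with R the set of copies and N→∞.

- Taking P to be a single cluster gives sep(t)+1 ≥ 1/(a+b).
- Taking P to separate only v gives join(t)+1 ≥ 1/(1−b+a).

Duplicating u gives the triangle with a=0 and b=t, which accounts for the terms t and 1−t in α and β. Hence ρ ≥ 1/δ−1.

**(c)** This class is closed under duplication. Clearly α(t) ≥ t/τ. For a ≤ b ≤ τ(t+a),

$$
1-b+a\ge (1-b)/\tau+b/\tau-t=1/\tau-t,
$$

so β(t) ≥ 1/τ−t. Comparing t with 1/(τ+1) gives δ ≥ 1/(τ²+τ).

At t=1/τ, the class contains the triangles (t,0,1) and (t,1/(2τ²),1/(2τ²)). Hence δ ≤ 1/τ². Apply (b).

**(d)** Suppose an optimal clustering of n vertices disagrees with the majority rule on uv. Then

$$
\mathrm{OPT}\ge \tfrac12+\tfrac{\varepsilon}{2}(n-2)^2\ge\sqrt\varepsilon\,(n-2).
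$$

Moving v does not increase the cost of uv, so it adds at most n−2. Thus ρ ≤ 1+1/√ε.

For the lower bound, set d(u,v)=1/2 and fix either decision. Let P make the opposite decision, with ⌈1/√ε⌉ further vertices in u's cluster. Choose every other weight so that its pair costs ε in P. There are at most 4/√ε vertices, so P costs at most 9. By Lemma 5, the decision has price at least 1/(9√ε)−1. Since also ρ ≥ 1, the claim follows. ∎

## 7. Metric weights: proof of Theorem 4

We compare against the lower bound OPT ≥ ∑ min{d(u,v),1−d(u,v)}. For a target ratio c, define the *slack* of a pair of weight t as c·min{t,1−t} minus the algorithm's expected cost on that pair. The slack of a joined pair and of a separated pair are, respectively,

$$
\mathrm{in}(t)=\min\{(c-1)t,\ c-(c+1)t\},\qquad
\mathrm{out}(t)=\min\{(c+1)t-1,\ (c-1)(1-t)\}.
$$

It suffices to show that the total slack is nonnegative. Note that out(t) ≥ −1, and that in(t) ≥ out(t) for t ≤ 1/2.

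### 7.1 Cancellation

Both algorithms maintain a set of *live* vertices. When v arrives:

- If some live u has d(u,v) ∈ [1/3,2/3], *match* v with one such u. Then u ceases to be live. Its *partner* v never becomes live and remains a singleton cluster.
- Otherwise v becomes live. It joins the *group* of the live vertices at distance less than 1/3 from it, or starts a new group if there are none.

Any two live vertices are at distance less than 1/3 or greater than 2/3. By the triangle inequality, being at distance less than 1/3 is an equivalence relation on them. So the procedure is well defined, and two live vertices share a group exactly when their distance is less than 1/3. A vertex remains a member of its group after it ceases to be live.

For a matched pair (u,v), where v is the partner, and any third vertex w, write f=d(w,u) and g=d(w,v). Then

$$
f+g\ge 1/3,\qquad |f-g|\le 2/3. \tag{3}
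$$

### 7.2 The randomized algorithm

Choose U uniformly from [0,1) at the start. The first member of a group gets height 0. Each later member v gets height

$$
h(v)=\min\{h(u)+d(u,v): u\text{ is an earlier live member of the group}\}.
$$

Call a minimizer the *parent* of v. Two members of a group share a cluster exactly when they have the same value of ⌊3h+U⌋. This happens with probability max{0, 1−3|h(u)−h(v)|}.

**Lemma 11.**

(i) Simultaneously live members u,v of a group are separated with probability at most 3d(u,v).

(ii) Any two vertices u,v are joined with probability at most 3(1−d(u,v)).

*Proof.* For (i), we show by induction that |h(u)−h(v)| ≤ d(u,v) for such pairs. Let v be the later vertex, with parent p. By definition h(v) ≤ h(u)+d(u,v). In the other direction,

$$
h(v)=h(p)+d(p,v)\ge h(u)-d(u,p)+d(p,v)\ge h(u)-d(u,v).
$$

For (ii), we may assume that u and v share a group and that u is earlier. Follow parents from v until first reaching a vertex u′ that arrived no later than u. Then d(u′,v) ≤ h(v)−h(u′).

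The vertex u′ was still live when its child on this path arrived, which was after u. So u′=u, or u′ and u were simultaneously live. In either case |h(u)−h(u′)| ≤ d(u,u′) < 1/3. Therefore d(u,v) ≤ 2/3+|h(u)−h(v)|, which gives (ii). ∎

Take c=5. We claim that for every matched pair (u,v) and third vertex w, the slacks of wu and wv have nonnegative sum. The slack of wv is out(g)=min{6g−1, 4−4g}. There are three cases.

**Case f<1/3.** The slack of wu is at least out(f)=6f−1. By (3), 6g−1 ≥ 1−6f and 4−4g ≥ 4/3−4f ≥ 1−6f.

**Case 1/3 ≤ f ≤ 2/3.** Both in(f) and out(f) are at least 1, while out(g) ≥ −1.

**Case f>2/3.** By Lemma 11(ii), the slack of wu is at least

$$
4(1-f)-3(1-f)(2f-1)=(1-f)(7-6f)\ge0.
$$

By (3), out(g) ≥ min{6f−5, 0}. The claim follows because

$$
(1-f)(7-6f)+6f-5=(2f-1)(3f-2)\ge0.
$$

Apply the claim to each matched pair and each w that is either live at the end or in a later matched pair. This counts every pair of vertices exactly once, except for the following.

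- A matched pair itself has slack out(t) ≥ 0, since t ≥ 1/3.
- Two finally live vertices in different groups have slack out(t) ≥ 0, since t>2/3.
- Two finally live vertices in the same group have slack at least 4t−3t ≥ 0, by Lemma 11(i).

So the algorithm is 5-competitive.

### 7.3 The deterministic algorithm

Now each group is a single cluster. After each match, check the affected group. If it has at most as many live members as matched members, *close* it: its remaining live members cease to be live and are called *retired*. A closed group never grows again.

**Lemma 12.** Fix a vertex w and a number θ. Consider a moment when a group has a live member and all its live members are within θ−1/3 of w. The moment may lie between a match and the closure it triggers. Then, among the members u matched so far,

$$
\#\{u:d(w,u)>\theta\}\ \le\ \#\{u:\theta-\tfrac13<d(w,u)\le\theta\}.
$$

*Proof.* Suppose the left side is nonzero, and let u be the last matched member counted there. Let S be the set of members that were live just after u was matched. They are within 1/3 of u, so their distances from w exceed θ−1/3. Thus none of them is live now.

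The group has a live member now, so that match did not trigger a closure. Hence |S| exceeds the number of members matched by then, which is at least the left side. All of S has since been matched. By the choice of u, all of S is counted on the right. ∎

Take c=10. For a matched pair and a third vertex,

$$
\mathrm{out}(f)+\mathrm{out}(g)=\min\{11(f+g)-2,\ 8+11f-9g,\ 8+11g-9f,\ 18-9f-9g\}.
$$

By (3), the middle two terms are at least 2. The first is at least max{5/3, 11f−2}, and the last is at least 9−9f. Hence

$$
\mathrm{out}(f)+\mathrm{out}(g)\ge
\begin{cases}1& f\le 4/9,\\ 2&4/9<f\le 7/9,\\ 0& f>7/9.\end{cases} \tag{4}
$$

We also have

$$
\mathrm{in}(f)+\mathrm{out}(g)\ge
\begin{cases}0& f\le 1/3,\\ 1&1/3<f\le 2/3,\\ -1& f>2/3.\end{cases} \tag{5}
$$

The first line of (5) follows from (4), and the second from in(f) ≥ 8/3. For the third, use in(f)=10−11f, out(g) ≥ min{11g−1,0} and g ≥ f−2/3.

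A *block* is a group together with the partners of its matched members. The blocks partition the vertices.

**Pairs between blocks.** We first show that a block with a closed group has nonnegative total slack to each outside vertex w. If all retired members are at distance at least 1/11 from w, their slacks are nonnegative, and (4) handles the matched pairs.

Otherwise all retired members are within 1/11+1/3<4/9 of w. Apply Lemma 12 with θ=7/9 just before the closure. By (4), the total slack between w and the block's matched pairs is at least the number of those pairs. This is at least the number of retired members, each of which has slack at least −1 to w.

Now take two blocks whose groups are not closed. Their live vertices are more than 2/3 apart, so those pairs have nonnegative slack. The remaining pairs between the blocks split into sets {wu,wv} with (u,v) a matched pair. Each such set has nonnegative slack by (4).

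**Pairs within a block.** A matched pair has nonnegative slack. So do two unmatched members, which are together and at distance less than 1/3.

For each w in the block, it remains to count its slack to the block's pairs that were matched before w. If w is never matched, we count all the block's matched pairs. If w is a partner, this slack is nonnegative by (4). If w is a group member, apply Lemma 12 with θ=2/3 at the last moment when w is live. The slack is then nonnegative by (5).

So the algorithm is 10-competitive. Both metric algorithms need only a scan of the live vertices at each arrival.

### 7.4 The lower bound

Let t=1/√3. First present m vertices at mutual distance t. Independently for each such vertex u, set f_u=3t/2 with probability (1−t)/(2t), and f_u=t/2 otherwise. Then present N vertices at mutual distance 0, each at distance f_u from u.

This is a metric instance, because |f_u−f_v| ≤ t ≤ f_u+f_v and 3t/2<1. Direct calculation gives

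$$
\mathbb E f_u=\tfrac12,\qquad \mathbb E\min\{f_u,1-f_u\}=\frac{3t^2-3t+1}{2t}=\sqrt3-\tfrac32.
$$

Clustering the last N vertices with those u for which f_u=t/2 shows that 𝔼 OPT ≤ m²+Nm(√3−3/2).

The algorithm's clustering of the first m vertices is independent of the f_u. Condition on it. For each of its clusters C, put Y_C=∑_{u∈C}(1−2f_u). Each later vertex pays at least ∑_u(1−f_u)−max_C|Y_C| on its pairs with the first m vertices. The variables 1−2f_u are independent, have mean 0 and lie in [−1,1]. Therefore

$$
\mathbb E\max_C|Y_C|\le\Big(\sum_C\mathbb E\,Y_C^2\Big)^{1/2}\le\sqrt m.
$$

The expected cost is thus at least N(m/2−√m). Letting N→∞ and then m→∞, the competitive ratio is at least

$$
\frac{1/2}{\sqrt3-3/2}=1+\frac{2}{\sqrt3}.\qquad∎
$$

## 8. Scope and open questions

All ratios here are strict, with no additive term. The upper bounds remain valid if clusters may be merged, as in [MSS]. The lower bounds use irrevocable assignments, and a classification for the merging model remains open. The constant in Theorem 1 is not optimized. For metric weights, the exact randomized ratio remains open within [1+2/√3, 5].
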